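\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Open Question}

\newcommand{\Baire}{\mathbb{N}^{\mathbb{N}}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\leW}{\le_{\mathrm{W}}}
\newcommand{\leT}{\le_{\mathrm{T}}}
\newcommand{\leM}{\le_{\mathrm{M}}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dom}{dom}

\title[Cofinal chains in the Weihrauch lattice]{A counting proof that the Weihrauch lattice has no cofinal chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03D30; Secondary 03D78}
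\keywords{Weihrauch degrees, chains, cofinality, coinitiality, antichains}

\begin{document}

\begin{abstract}
Lempp, Marcone, and Valenti proved that no chain is cofinal in the Weihrauch
degrees, whereas the non-zero degrees have a coinitial chain exactly when
$\CH$ holds. We derive both theorems from the elementary fact that a chain of
countable sets covers at most $\aleph_1$ points. The same count shows that
every cofinal set of Weihrauch degrees has size $2^{\cont}$, which answers one
of their questions, and it shortens and strengthens their results on extending
antichains.
\end{abstract}

\maketitle

\section{Introduction}

Weihrauch reducibility compares two computational problems by asking whether
one call to the second suffices to solve the first uniformly. In contrast with
a Turing degree, a Weihrauch degree may have uncountably many predecessors, so
the usual counting arguments do not apply as they stand. In this note, we
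recover them by counting only the total single-valued functions below a degree.

A subset $S$ of a partial order is a \emph{chain} if any two of its elements
are comparable, and an \emph{antichain} if no two distinct ones are. It is
\emph{cofinal} (resp.\ \emph{coinitial}) if each element of the order lies
below (resp.\ above) a member of $S$. As in \cite{LMV}, the minimum size of
such a set is the \emph{set-cofinality} (resp.\ \emph{set-coinitiality}) of the
order. We write $\cont$ for $2^{\aleph_0}$.

Our main aim is a simpler proof of the theorem of Lempp, Marcone, and Valenti
that the Weihrauch degrees have no cofinal chain of any order type
\cite[Section 3.1]{LMV}. Their proof, the only earlier one we know of, has
three steps. A diagonal construction shows that no $\cont$ problems are
cofinal. An unbounded chain of order type $\omega_1$ is built from an
uncountable chain or antichain of Turing degrees. Finally, a putative cofinal
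chain is thinned to a well-ordered one of regular length and compared with the
unbounded chain.

The proof given here (Theorem~\ref{thm:main}) constructs no problem and no
chain, and it uses nothing about the Turing degrees. There are $2^{\cont}$
total functions on the Baire space, and each problem bounds only countably many
of them. A chain of problems therefore bounds at most $\aleph_1$ of them, and
$\aleph_1<2^{\cont}$. As a by-product, the set-cofinality of the Weihrauch
degrees is $2^{\cont}$ (Corollary~\ref{cor:setcof}). This was left open in
\cite[Section 5]{LMV}.

Neither ingredient is new. The countability statement
(Lemma~\ref{lem:functions}) is a special case of a criterion for unboundedness
recorded early in \cite[Section 3]{LMV}, and the same way of counting
reductions appears in \cite[Lem.\ 2.3]{LMPSV}. The bound $\aleph_1$
(Lemma~\ref{lem:union}) is folklore, familiar as the reason why chains of
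Turing degrees have size at most $\aleph_1$. We prove both from scratch. Our
contribution is to apply them to all total functions at once, which replaces
the three steps above.

Counting points instead of functions gives the companion theorem of \cite{LMV},
that $\CH$ is equivalent to the existence of a coinitial chain of non-zero
degrees (Theorem~\ref{thm:coinitial}). This avoids the original passage through
cofinal chains of Medvedev degrees. For completeness, we also prove their
criterion for a chain to be bounded (Corollary~\ref{cor:bounded}); there the
idea is theirs and only the presentation differs. Lastly, we remove the
diagonalization from their extension theorem for antichains, and thereby extend
it from size $\cont$ to all sizes below $2^{\cont}$
(Theorem~\ref{thm:antichain}).

\subsection{Background}

We work in $\ZFC$, except in Remark~\ref{rem:zf}, and ``countable'' includes
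``finite''. A \emph{problem} is a partial multi-valued function
$f:\subseteq\Baire\rightrightarrows\Baire$. It assigns to each \emph{instance}
$p\in\dom(f)$ a non-empty set $f(p)\subseteq\Baire$ of \emph{solutions}. The
word \emph{function} will always mean a single-valued one, and we regard a
function as a problem with one solution per instance.

A problem $f$ is \emph{Weihrauch reducible} to a problem $g$, in symbols
$f\leW g$, if some pair $\Phi,\Psi$ of partial computable functionals satisfies
\begin{equation}\label{eq:red}
  \Phi(p)\in\dom(g)
  \quad\text{and}\quad
  \Psi(p,q)\in f(p)\ \text{ for all } q\in g(\Phi(p))
\end{equation}
whenever $p\in\dom(f)$. The resulting partial order of degrees is denoted by
$\W$, and $\W_0$ is obtained by deleting its least element, the degree of the
empty problem. We use the same letter for a problem and its degree. Allowing
problems on arbitrary represented spaces produces no further degrees; see the
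survey \cite{BGP}.

\section{Two counting lemmas}

The first lemma contains all the computability theory needed for the main
theorem, namely that there are countably many computable functionals.

\begin{lemma}\label{lem:functions}
Let $g$ be a problem and let $D\subseteq\Baire$. Only countably many functions
$F\colon D\to\Baire$ satisfy $F\leW g$.
\end{lemma}

\begin{proof}
If $\Phi,\Psi$ witness $F\leW g$, then for every $p\in D$ the set $g(\Phi(p))$
is non-empty, and $F(p)=\Psi(p,q)$ for any $q$ in it. So the pair $\Phi,\Psi$
determines $F$, and there are countably many pairs.
\end{proof}

\begin{lemma}[folklore]\label{lem:union}
If $\mathcal{A}$ is a family of countable sets that is linearly ordered by
inclusion, then $|\bigcup\mathcal{A}|\le\aleph_1$.
\end{lemma}

\begin{proof}
We may assume that $\bigcup\mathcal{A}$ has a subset $X$ of size $\aleph_1$.
For each $x\in X$, pick $A_x\in\mathcal{A}$ containing $x$. Every
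$A\in\mathcal{A}$, being countable, misses some $x\in X$. Then
$A_x\not\subseteq A$, so $A\subseteq A_x$. Hence
$\bigcup\mathcal{A}=\bigcup_{x\in X}A_x$, a union of at most $\aleph_1$
countable sets.
\end{proof}

\section{Chains in the Weihrauch degrees}

\subsection{Cofinality and coinitiality}

The main theorem follows by putting the two lemmas together.

\begin{theorem}[{\cite[Section 3.1]{LMV}}]\label{thm:main}
No chain, of any order type, is cofinal in $\W$.
\end{theorem}

\begin{proof}
Let $T$ be the set of all functions $\Baire\to\Baire$, so that
$|T|=2^{\cont}>\cont\ge\aleph_1$. For a degree $g$, the set
\[ T(g):=\{F\in T : F\leW g\} \]
is countable by Lemma~\ref{lem:functions}, and $g\leW h$ implies
$T(g)\subseteq T(h)$. If $\mathcal{C}$ is a chain in $\W$, then
Lemma~\ref{lem:union} gives $|\bigcup_{g\in\mathcal{C}}T(g)|\le\aleph_1<|T|$.
Thus some $F\in T$ is reducible to no member of $\mathcal{C}$.
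\end{proof}

The same sets $T(g)$ determine the set-cofinality, for which \cite{LMV} gives
the lower bound $\cont^{+}$.

\begin{corollary}\label{cor:setcof}
Every cofinal subset of $\W$ has size $2^{\cont}$.
\end{corollary}

\begin{proof}
If $\mathcal{S}$ is cofinal, then the countable sets $T(g)$, for
$g\in\mathcal{S}$, cover $T$. Hence $|\mathcal{S}|\ge 2^{\cont}$. Conversely,
$|\W|\le 2^{\cont}$, because a problem is determined by its graph, a subset of
$\Baire\times\Baire$.
\end{proof}

Looking downwards, the set to be covered is $\Baire$ rather than $T$. Its size
is $\cont$ rather than $2^{\cont}$, and this is why $\CH$ matters in one
direction only.

\begin{theorem}[{\cite[Section 3.1]{LMV}}]\label{thm:coinitial}
The order $\W_0$ has set-coinitiality $\cont$, and the statements below are
equivalent:
\begin{enumerate}
  \item $\CH$;
  \item some chain is coinitial in $\W_0$;
  \item some strictly descending sequence of length $\omega_1$ is coinitial in
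  $\W_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $x\in\Baire$, let $\id_x$ be the identity function on $\{x\}$. If $p$ is an
instance of $g$, then \eqref{eq:red} shows at once that
\begin{equation}\label{eq:points}
  g\leW\id_x\ \Rightarrow\ x\leT p,
  \qquad\qquad
  p\leT x\ \Rightarrow\ \id_x\leW g.
\end{equation}
By the second implication, the $\cont$ problems $\id_x$ form a coinitial set.
By the first, $P(g):=\{x\in\Baire : g\leW\id_x\}$ is countable for each
$g\in\W_0$. Also, $g\leW h$ implies $P(g)\supseteq P(h)$. If $\mathcal{S}$ is
coinitial in $\W_0$, then the sets $P(g)$, for $g\in\mathcal{S}$, cover
$\Baire$. Hence $|\mathcal{S}|\ge\cont$. If $\mathcal{S}$ is moreover a chain,
then $\cont\le\aleph_1$ by Lemma~\ref{lem:union}. This proves the first claim
and $(2)\Rightarrow(1)$.

Since $(3)\Rightarrow(2)$ is clear, it remains to prove $(1)\Rightarrow(3)$,
for which we use the standard construction of a cofinal chain of Turing
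degrees. List $\Baire$ as $\{x_\alpha:\alpha<\omega_1\}$. Recursively, let
$y_\alpha$ be the Turing jump of a join of the countable set
$\{x_\alpha\}\cup\{y_\beta:\beta<\alpha\}$. The $y_\alpha$ strictly increase in
Turing degree, so by \eqref{eq:points} the problems $\id_{y_\alpha}$ strictly
decrease. Every non-empty $g$ has some $x_\alpha$ as an instance, and then
$\id_{y_\alpha}\leW g$.
\end{proof}

\begin{remark}\label{rem:zf}
With reducibility defined by \eqref{eq:red}, Theorem~\ref{thm:main} is even
provable in $\ZF$. (The choice of definition matters: with the one by
realizers, a failure of choice can produce a top degree \cite{BP}.)
Lemma~\ref{lem:functions} uses no choice, so it suffices to show in $\ZF$ that
$T$ is not the union of a chain of countable sets. We adapt the well-known
proof that $\omega_2$ is not a countable union of countable sets.

Coding pairs of countable well-orders gives a surjection
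$\pi\colon\Baire\to\omega_1\times\omega_1$. Send $F\in T$ to the order type of
the relation $\{\pi(p):F(p)=0^{\mathbb{N}}\}$ if it is a reflexive
well-ordering of its field, and to $0$ otherwise. This maps $T$ onto
$\omega_2$. So, if $T$ were the union of a chain of countable sets, then
$\omega_2$ would be the union of such a chain $\mathcal{A}$. For
$\alpha<\omega_1$, let $A_\alpha$ be the intersection of the members of
$\mathcal{A}$ containing $\alpha$. Each $A\in\mathcal{A}$ misses some
$\alpha<\omega_1$ and is then contained in $A_\alpha$. Thus
$\omega_2=\bigcup_{\alpha<\omega_1}A_\alpha$. Listing each countable set
$A_\alpha$ in increasing order, we map a subset of $\omega_1\times\omega_1$
onto $\omega_2$, which is impossible.
\end{remark}

\subsection{Upper bounds}

A function $F\colon\Baire\to\Baire$ \emph{realizes} a problem $f$ if
$F(p)\in f(p)$ for all $p\in\dom(f)$. Call a family $\mathcal{E}$ of problems
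\emph{coherent} if one function realizes all its members. By the axiom of
choice, this is the condition used in \cite{LMV}, namely that
\[ \bigcap\{f(p) : f\in\mathcal{E},\ p\in\dom(f)\}\neq\emptyset
   \quad\text{for every } p\in\bigcup_{f\in\mathcal{E}}\dom(f). \]
Their method of sorting problems by the reduction used applies to arbitrary
families.

\begin{proposition}\label{prop:bounded}
A family of problems has an upper bound iff it is a countable union of coherent
families.
\end{proposition}

\begin{proof}
Let $g$ be an upper bound and let $G$ realize $g$. For each of the countably
many pairs $\Phi,\Psi$, any total extension of $p\mapsto\Psi(p,G(\Phi(p)))$
realizes all problems that reduce to $g$ via that pair. Conversely, given
functions $F_0,F_1,\dots$, every problem realized by one of them reduces to the
function $\langle n\rangle^\frown p\mapsto F_n(p)$.
\end{proof}

\begin{corollary}[{\cite[Section 3]{LMV}}]\label{cor:bounded}
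An infinite chain of problems has an upper bound iff it has cofinality $\omega$
or has a coherent cofinal subchain.
\end{corollary}

\begin{proof}
A cofinal subchain that is countable or coherent is bounded by
Proposition~\ref{prop:bounded}, and then so is the whole chain. Conversely,
write a bounded chain as $\bigcup_n\mathcal{E}_n$ with each $\mathcal{E}_n$
coherent. If no $\mathcal{E}_n$ is cofinal, pick $f_n$ in the chain strictly
above all of $\mathcal{E}_n$. Every member of the chain is then strictly below
some $f_n$, so the cofinality is $\omega$.
\end{proof}

\section{Antichains}

Lemma~\ref{lem:functions} can also stand in for the diagonal constructions of
\cite[Section 4]{LMV}. For $A,B\subseteq\Baire$, write $A\leM B$
(\emph{Medvedev reducibility}) if some computable functional is defined on $B$
and maps it into $A$. A problem is \emph{computably true} if each of its
instances $p$ has a solution computable from $p$.

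The hypothesis of the next theorem says that the domains of the computably true
members of $\mathcal{F}$ are not $\leM$-cofinal among the non-empty subsets of
$\Baire$. In \cite{LMV}, the theorem is proved for antichains of size at most
$\cont$.

\begin{theorem}\label{thm:antichain}
Let $\mathcal{F}$ be a family of fewer than $2^{\cont}$ non-empty problems.
Suppose that some non-empty $A\subseteq\Baire$ satisfies $A\not\leM\dom(f)$ for
all computably true $f\in\mathcal{F}$. Then some problem is incomparable with
every member of $\mathcal{F}$.
\end{theorem}

\begin{proof}
The set $D:=\{a\oplus r : a\in A,\ r\in\Baire\}$ has size $\cont$, so there are
$2^{\cont}$ functions $D\to\{0^{\mathbb{N}},1^{\mathbb{N}}\}$. Since
$|\mathcal{F}|\cdot\aleph_0<2^{\cont}$, Lemma~\ref{lem:functions} shows that
one of them, say $G$, is reducible to no member of $\mathcal{F}$. If
$f\leW G$, then $A\leM D\leM\dom(f)$, and $f$ is computably true because the
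values of $G$ are computable. Hence $f\notin\mathcal{F}$.
\end{proof}

\begin{corollary}[{\cite[Section 4]{LMV}}]
A maximal antichain in $\W$ with more than one element has size at least
$\cont$.
\end{corollary}

\begin{proof}
Let $\mathcal{F}$ be an antichain with $1<|\mathcal{F}|<\cont$. Its members are
non-empty, so we can pick an instance of each. Fewer than $\cont$ points are
computable from one of these instances. Take any other point $z$ and apply
Theorem~\ref{thm:antichain} with $A=\{z\}$.
\end{proof}

\section{Open questions}

Counting produces a problem that lies below no member of a given family of size
less than $2^{\cont}$. It does not prevent that problem from lying above a
member, which is why Theorem~\ref{thm:antichain} needs the set $A$. In
particular, we do not settle the question of \cite[Section 5]{LMV} on maximal
antichains of size $\cont$. Our results suggest the following variant.

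\begin{question}
Must every maximal antichain in $\W$ with more than one element have size
$2^{\cont}$?
\end{question}

\end{document}
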